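# Signaling in Posted Price Auctions Has a Logarithmic Approximation Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller who knows the state of an item can release signals about it before making take-it-or-leave-it offers to a sequence of buyers. Castiglioni, Romano, Marchesi, and Gatti (2022) gave additive PTASs for maximizing revenue in this model, with both public and private signals. Such guarantees are void when the revenue is small compared with the largest valuation. We determine what *fraction* of the optimal revenue can be earned in polynomial time: under Gap-ETH, the best approximation ratio has order $\log d$, where $d$ is the number of states.

With just one buyer, every constant ratio is NP-hard, and Gap-ETH excludes every ratio $o(\log d)$. This holds even if some signaling scheme is promised to extract the entire surplus. The same inapproximability holds for pricing a single lottery and for partitioning goods into bundles. Conversely, for any number of buyers, revealing the state is a $(1+o(1))\ln d$-approximation with public signals, and an LP over two-state posteriors gives an $O(\log d)$-approximation with private signals. The lower bound combines a potential argument that controls all posteriors and prices at once with a zero-knowledge encoding of graph colorings.

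## 1 Introduction

A *posted price auction* sells an item by naming a price to one buyer after another until somebody accepts. The condition of the item is often known only to the seller, who can choose how much to tell the buyers. Castiglioni et al. (2022) modeled this choice as a *Bayesian persuasion* problem (Kamenica and Gentzkow 2011) with $d$ states of nature. For valuations in $[0,1]$, they gave additive PTASs for public and private signaling, and they excluded an additive FPTAS unless $\mathsf P=\mathsf{NP}$.

An additive error of $\epsilon$ means $\epsilon$ times the largest valuation that any buyer might have. When few visitors buy, or few states are valuable, this can exceed the whole optimal revenue. The usual question in revenue maximization is instead *what fraction of the optimum can be earned efficiently*. For this question, the results above do not even rule out a multiplicative PTAS.

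**Original Contributions.** We show that the best ratio is logarithmic. Our main result is a reduction from graph coloring to auctions with a single buyer. A colorable graph yields an auction in which signaling extracts all of the surplus. A graph that is far from colorable yields one in which no posterior and no price extract more than an $O(1/L)$ fraction, for a parameter $L$ of our choice. This excludes every constant ratio unless $\mathsf P=\mathsf{NP}$, ratio $o(\log d/\log\log\log d)$ under ETH, and ratio $o(\log d)$ under Gap-ETH. The reduction also settles the order of approximability of lottery pricing and of optimal bundling with correlated values.

We then give matching algorithms for any number of buyers. With public signals, revealing the state is enough. With private signals, revelation can lose a factor linear in the number of buyers, but posteriors supported on two states lose only $O(\log d)$.

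The match is in order of growth and relies on Gap-ETH. We do not determine a leading constant, nor do we exclude that every fixed multiple of $\log d$ is achievable with a sufficiently large polynomial running time.

**Related Works.** Signaling in second-price auctions is studied by Emek et al. (2014), Cheng et al. (2015), and Badanidiyuru, Bhawalkar, and Xu (2018). Daskalakis, Papadimitriou, and Tzamos (2016) show that allowing arbitrary interaction turns the seller's problem into multi-item auction design.

Two single-buyer problems are closest to ours. Lottery pricing was raised by Dughmi, Han, and Nisan (2014). Cheng et al. (2015) gave an additive PTAS for it and excluded an additive FPTAS. For bundling, Rubinstein (2016) gave a PTAS when item values are independent, and Babaioff et al. (2014) showed that selling separately is an $O(\log d)$-approximation when they are correlated. To our knowledge, no hardness result excluded a multiplicative PTAS for posted price signaling or lottery pricing.

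Our reduction borrows two ideas. Using small linear-size subsets of a constraint system to obtain tight bounds under Gap-ETH follows Manurangsi (2017). Hiding a coloring behind random permutations comes from zero-knowledge proofs (Goldreich, Micali, and Wigderson 1991; Dwork et al. 1992). Our algorithms use an inequality of Stein and Weiss (1969) and the ex ante relaxations of Chawla et al. (2010) and Alaei (2011).

## 2 Preliminaries

### 2.1 Bayesian Posted Price Auctions and Signaling

We use the model of Castiglioni et al. (2022). The state $\theta$ is drawn from a prior $\mu$ with full support on a set $\Theta$ of size $d$. Buyers $1,\dots,n$ arrive in this order. Buyer $i$ has a private valuation $v_i\in[0,1]^\Theta$, independent of the state and of the other valuations.

The seller commits to a *signaling scheme* $\phi$, which maps each state to a distribution over a finite set of signal profiles $(s_1,\dots,s_n)$. The seller also commits to a price $f_i(s_i)\in[0,1]$ for every signal of every buyer. Buyer $i$ sees $s_i$ and computes the posterior $\xi\in\Delta_\Theta$ given $s_i$. If the item is still available, the buyer takes it exactly when $v_i\cdot\xi\ge f_i(s_i)$. Signaling is *public* if all buyers always receive the same signal, and *private* if there is no such restriction.

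For a real random variable $Y$, let
$$R(Y):=\sup_{p>0}\ p\,\Pr\{Y\ge p\}.$$
With one buyer, the two kinds of signaling coincide, and the best revenue at posterior $\xi$ is $R(v\cdot\xi)$. Revenue is then at most the *surplus* $W:=\mathbb E[v\cdot\mu]$. For a nonnegative vector $x$, we write $|x|$ for the sum of its entries.

### 2.2 Computational Problems

The input lists $\mu$ and the finitely supported valuation distributions, and $N\ge d$ denotes its bit length. Let $OPT$ be the supremum of the expected revenue over pairs $(\phi,f)$. A *$\rho$-approximation* outputs a pair with revenue at least $OPT/\rho$. With one buyer, the pair is written out as a table. Lower bounds for this explicit input also apply when the distributions can only be sampled.

ETH states that 3SAT on $n$ variables needs time $2^{\Omega(n)}$. Gap-ETH states the same for telling satisfiable formulas with $O(n)$ clauses from those in which every assignment fails a fixed fraction of the clauses (Dinur 2016; Manurangsi and Raghavendra 2017).

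A graph with $m$ edges is *$\gamma$-far* if every 3-coloring leaves at least $\gamma m$ edges monochromatic. We use the following standard fact.

**Fact 1.** *There are constants $\Delta$ and $\gamma>0$ such that telling 3-colorable graphs from $\gamma$-far ones, among graphs with $m$ edges and maximum degree at most $\Delta$:*

- *(a) is NP-hard;*
- *(b) under ETH, is impossible in time $2^{m/\log^a m}$ for some constant $a$;*
- *(c) under Gap-ETH, is impossible in time $O(2^{\eta m})$ for some constant $\eta>0$.*

For gap 3SAT, parts (a) and (b) follow from the quasilinear PCP theorem (Dinur 2007) and the sparsification lemma (Impagliazzo, Paturi, and Zane 2001), and (c) is the hypothesis itself. Passing to bounded occurrence (Papadimitriou and Yannakakis 1991) and then to bounded-degree coloring (Petrank 1994) preserves a constant gap at linear cost in size. For the last step, one can give each variable and clause its own palette triangle in the textbook reduction, and tie the palettes together along a constant-degree expander.

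## 3 Hardness of Signaling with a Single Buyer

All our lower bounds come from one reduction.

**Theorem 1.** *There is a constant $c_0>0$ with the following property. Let $G$ have $m$ edges and maximum degree at most $\Delta$, and let $L$ be an integer with $1\le L\le\gamma m/(4\Delta)$. In time $(m/L)^{O(L)}$, one can build a single-buyer auction with surplus $W>0$ such that:*

- *if $G$ is 3-colorable, then $OPT=W$;*
- *if $G$ is $\gamma$-far, then $R(v\cdot\xi)\le W/(c_0L)$ for every $\xi\in\Delta_\Theta$, and hence $OPT\le W/(c_0L)$.*

A state is a set of $L$ local views of a purported coloring. The valuations fall into $L$ groups, each carrying surplus $W/L$. A valuation in group $k$ is a likelihood ratio for an experiment that inspects $k$ of the views in one way and the other $L-k$ in another.

If the posterior comes from a proper coloring, every valuation is worth either zero or one common amount, so a single price extracts everything. If $G$ is $\gamma$-far, we exhibit a bounded potential that rises from group $k$ to group $k+1$ by a constant times the revenue from group $k$. All groups together then pay only as much as $O(1)$ groups are worth.

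Two further points shape the construction. First, the good posteriors must average to a prior that we can write down without knowing a coloring. Masking each vertex with its own random permutation achieves this. Second, states are unordered sets, so there are $2^{O(L)}$ of them when $L$ is proportional to $m$. This makes the gap proportional to $\log d$.

**Theorem 2.** *With a single buyer, and hence with either public or private signaling, no polynomial-time algorithm has:*

- *(a) a constant approximation ratio, unless $\mathsf P=\mathsf{NP}$;*
- *(b) ratio $o(\log N/\log\log\log N)$, unless ETH fails;*
- *(c) ratio $o(\log N)$, unless Gap-ETH fails.*

*This remains true if the algorithm only has to succeed when $OPT=W$.*

Since $d\le N$, the same bounds hold with $d$ in place of $N$.

In *lottery pricing*, the seller offers a unit-demand buyer one lottery over the items at one price. In *bundling*, the seller partitions the items and prices each part for an additive buyer. In both problems, the input is an explicit distribution over vectors of item values.

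**Corollary 1.** *Parts (a)–(c) of Theorem 2 hold for lottery pricing and for bundling.*

Both problems have logarithmic approximations, by Lemma 2 below: offer the best single item, or sell the items separately. So part (c) is tight for them too.

## 4 Unifying Public and Private Signaling

Both algorithms are analyzed through the same accounting. Fix $(\phi,f)$, a buyer $i$, and a signal $s$ of that buyer. Let:

- $x_{i,s}(\theta)$ be the probability that the state is $\theta$ and buyer $i$ receives $s$;
- $y_{i,s}(\theta)$ be the probability that, in addition, the item is unsold when buyer $i$ arrives;
- $p_{i,s}$ be the price, and $q_{i,s}$ the probability that buyer $i$ is willing to pay it after seeing $s$.

**Lemma 1.** *The revenue equals $\sum_{i,s}p_{i,s}\,q_{i,s}\,|y_{i,s}|$. Coordinatewise,*
$$y_{i,s}\le x_{i,s},\qquad \sum_s x_{i,s}=\mu,\qquad \sum_{i,s}q_{i,s}\,y_{i,s}\le\mu .$$
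*With public signaling, $y_{i,s}$ is a scalar multiple of $x_{i,s}$.*

The logarithm enters through a known bound on what pooling can gain (Stein and Weiss 1969; Babaioff et al. 2014). Define
$$K_d:=\inf_{0<\epsilon<1}\frac{\ln(d/\epsilon)}{1-\epsilon}.$$
Then $1\le K_d\le2\ln(2d)$ and $K_d=(1+o(1))\ln d$.

**Lemma 2.** *Arbitrarily correlated real random variables $Y_1,\dots,Y_d$ satisfy $R(\sum_jY_j)\le K_d\sum_jR(Y_j)$.*

## 5 Public Signaling

Let $r_\theta$ be the optimal posted price revenue when everybody knows that the state is $\theta$. Revealing the state earns $r\cdot\mu$, and the prices can be found by backward induction. The next lemma says that little revenue remains once $r_\theta$ is subtracted from every valuation.

**Lemma 3.** *For every state $\theta$, we have $\sum_iR(v_i(\theta)-r_\theta)\le r_\theta$.*

We charge each sale the amount $r_\theta$ and bound the remainder by Lemmas 2 and 3. No factor depending on $n$ appears.

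**Theorem 3.** *With public signaling, revealing the state and posting optimal prices is a polynomial-time $(1+K_d)$-approximation.*

**Remark 1.** In the model above, a buyer draws no inference from the item being unsold. If buyers do condition on this event, the bound $(1+K_d)\,r\cdot\mu$ holds for private signaling as well. The lower bounds use one buyer, so they are unaffected by this choice.

## 6 Private Signaling

When buyers condition only on their own signals, private signaling needs a different algorithm.

**Example 1.** All $n$ buyers value a good state at $1$ and a bad state at $0$. The good state has probability $1/(n+1)$, so revealing the state earns $1/(n+1)$. Suppose instead that the seller recommends buying to everyone in the good state, and to one uniformly random buyer in the bad state. A recommendation induces the posterior $(1/2,1/2)$, so the item always sells at price $1/2$.

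Here the good state serves as a decoy, and the revenue is earned in the other state. Our LP optimizes over such pairs of states.

An *offer* to buyer $i$ is a triple $o=(\theta,\theta',p)$, where $\theta$ is the *decoy state*, $\theta'$ is the *sale state*, and the price $p=p_o$ lies in the support of $(v_i(\theta)+v_i(\theta'))/2$. Let $a_{i,o}$ be the probability that this average is at least $p$. The LP has polynomial size:

$$
\begin{aligned}
\max_{w\ge0}\quad&\sum_{i,o}p_o\,a_{i,o}\,w_{i,o}\\
\text{s.t.}\quad&\sum_{o\text{ with decoy state }\theta}w_{i,o}\le\mu_\theta&&\forall i,\theta,&&\text{(1a)}\\
&\sum_{o\text{ with sale state }\theta}w_{i,o}\le\mu_\theta&&\forall i,\theta,&&\text{(1b)}\\
&\sum_i\ \sum_{o\text{ with sale state }\theta}a_{i,o}\,w_{i,o}\le\mu_\theta&&\forall\theta.&&\text{(1c)}
\end{aligned}
$$

**Lemma 4.** *Every feasible solution of LP (1) yields, in polynomial time, a pair $(\phi,f)$ whose revenue is at least $1/8$ of its value.*

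**Lemma 5.** *The optimal value of LP (1) is at least $OPT/(4K_d)$.*

Solving the LP and applying the two lemmas gives our last result.

**Theorem 4.** *With private signaling, there is a polynomial-time $32K_d$-approximation.*

## A Proofs Omitted from Section 3

### Proof of Theorem 1

#### Construction

*Registers and checks.* Let $G=(U,E)$, with edges oriented arbitrarily, and let $S_3$ be the group of permutations of $\{1,2,3\}$. Each vertex $u$ has a *color register* $b_u\in\{1,2,3\}$ and a *key register* $\kappa_u\in S_3$. Each edge $e$ has a *link register* $\lambda_e\in S_3$. An edge $e=(u,u')$ has two *checks*, each reading three registers:
$$\lambda_e(b_u)\ne b_{u'}\qquad\text{and}\qquad\lambda_e\circ\kappa_u=\kappa_{u'}.$$
A *view* of a check is an assignment to its three registers that satisfies it. Every check has exactly 36 views.

If both checks of $e$ hold, then $\kappa_u^{-1}(b_u)\ne\kappa_{u'}^{-1}(b_{u'})$. Considering the coloring $u\mapsto\kappa_u^{-1}(b_u)$ gives the following.

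$(\star)$ If $G$ is $\gamma$-far, then under every assignment to the registers, at least $\gamma m$ edges have a violated check.

*States.* A *layout* is a set of $L$ checks that belong to $L$ pairwise vertex-disjoint edges. Layouts exist, since each chosen edge rules out fewer than $2\Delta$ edges. A state is a layout together with one view of each of its checks. The prior $\mu$ is uniform. Thus the layout of $\theta\sim\mu$ is uniform, and $d\le72^L\binom mL$.

*Experiments.* For $k\in\{0,\dots,L\}$, *experiment $k$* puts the $L$ check–view pairs of the state in uniformly random order. It then produces a *transcript* $t=(t_1,\dots,t_L)$, with independent coins at each position:

- A position $j\le k$ is *open*. With probability $1/4$, we set $t_j=\bot$. For each of the three registers $r$ of the check, with probability $1/4$ we set $t_j=(r,\sigma)$, where $\sigma$ is the value of $r$ in the view.
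- A position $j>k$ is *closed*. Here $t_j$ is the name of the check, without its view.

Let $P_k(t\mid\theta)$ be the probability of transcript $t$ in state $\theta$. The *skeleton* $\bar t$ is obtained by erasing the register values from $t$. Its distribution depends only on the layout.

Let $Q_k(t)$ be the probability of the skeleton $\bar t$ when $\theta\sim\mu$. Sums over $t$ range over all transcripts with $Q_k(t)>0$, with every register value allowed. Note that $Q_k$ sums to one over skeletons, but not over transcripts.

*Valuations.* Let $M:=\sum_{k<L}\sum_tQ_k(t)$, and let $H$ be the largest ratio $P_k(t\mid\theta)/Q_k(t)$ with $k<L$. For every $k<L$ and every $t$, the buyer has the valuation
$$v_{k,t}(\theta):=\frac{P_k(t\mid\theta)}{H\,Q_k(t)}\qquad\text{with probability}\qquad\frac{Q_k(t)}M.$$
In every state, the expected valuation is $L/(HM)$. Hence $W=L/(HM)$.

*Size.* Permuting the open positions among themselves, or the closed positions among themselves, changes neither $P_k$ nor $Q_k$. We therefore list one valuation for each class of equivalent transcripts and add up the probabilities.

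A state produces at most $5^L$ classes, since each of its pairs is either closed or open with one of four outcomes. Every class is produced by some state, since every value of a register occurs in some view of each check that reads it. Enumerating these choices for all states computes the auction in time $\mathrm{poly}(d,5^L,m)=(m/L)^{O(L)}$.

#### Completeness

Let $\chi$ be a proper coloring. For $\kappa\in S_3^U$, let $\alpha^\kappa$ be the assignment with keys $\kappa_u$, colors $b_u=\kappa_u(\chi(u))$, and links $\lambda_{(u,u')}=\kappa_{u'}\circ\kappa_u^{-1}$. It satisfies every check.

For either check of $e=(u,u')$, the map from $(\kappa_u,\kappa_{u'})$ to the view is injective. This is immediate for the second check. For the first, the view determines $\lambda_e(b_u)=\kappa_{u'}(\chi(u))$ and $b_{u'}=\kappa_{u'}(\chi(u'))$. Since $\chi(u)\ne\chi(u')$, it determines $\kappa_{u'}$, and then $\kappa_u=\lambda_e^{-1}\circ\kappa_{u'}$. There are 36 pairs of keys and 36 views, so the map is a bijection.

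Draw $\kappa$ and a layout uniformly and independently, and fill in the views from $\alpha^\kappa$. The checks of a layout depend on disjoint sets of keys, so their views are independent and uniform. The resulting state therefore has distribution $\mu$. Sending $\kappa$ according to its conditional distribution given the state is a signaling scheme.

Its posterior $\xi^\kappa$ picks a uniform layout and takes the views from $\alpha^\kappa$. Under $\xi^\kappa$, transcript $t$ has probability $Q_k(t)$ if its register values agree with $\alpha^\kappa$, and probability zero otherwise. Accordingly, $v_{k,t}\cdot\xi^\kappa$ equals $1/H$ or $0$. The price $1/H$ collects the buyer's entire expected value, so $OPT=W$.

#### Soundness

The potential is built from $F(z):=1-e^{-z}$. On $z\ge0$, this function is concave and increasing, $0\le F(z)\le z$, and
$$F(z)+F(z')-F(z+z')=F(z)F(z').\tag{2}$$

We first analyze the effect of opening one position. Let $\nu$ be a distribution over checks, and let $z(c,a)\ge0$ be arbitrary weights on pairs of a check $c$ and a view $a$. Write $r\in c$ if $c$ reads register $r$, and define
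$$z_c:=\sum_az(c,a),\qquad z_\bot:=\sum_c\nu(c)z_c,\qquad\nu_r:=\sum_{c\ni r}\nu(c),$$
$$z_{r,\sigma}:=\frac1{\nu_r}\sum_{c\ni r}\nu(c)\sum_{a:\,a_r=\sigma}z(c,a).$$
Registers with $\nu_r=0$ are omitted from all sums. Note that $\sum_r\nu_r=3$.

**Lemma 6.** *Suppose that every assignment violates checks of total $\nu$-measure at least $\beta\in(0,1]$. Then*
$$\frac14\Big[F(z_\bot)+\sum_r\nu_r\sum_\sigma F(z_{r,\sigma})\Big]-\sum_c\nu(c)F(z_c)\ \ge\ \frac{\beta^2}{3840}\,\nu\{c:z_c\ge1\}.$$

*Proof.* Expectations are over $c\sim\nu$. Let $z_r:=\sum_\sigma z_{r,\sigma}$, which is a weighted average of $z_c$ over the checks $c\ni r$. The left side equals $(D_0+D_1+D_2)/4$, where
$$
\begin{aligned}
D_0&:=F(z_\bot)-\mathbb E\,F(z_c),\\
D_1&:=\sum_r\nu_rF(z_r)-3\,\mathbb E\,F(z_c),\\
D_2&:=\sum_r\nu_r\Big[\sum_\sigma F(z_{r,\sigma})-F(z_r)\Big].
\end{aligned}
$$
Jensen's inequality gives $D_0,D_1\ge0$, and (2) gives $D_2\ge0$. Put $h:=\nu\{z_c\ge1\}$ and $\ell:=\nu\{z_c<1/2\}$. It suffices to show that $D_0$ or $D_2$ is at least $\beta^2h/960$.

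*Case 1: $\ell\ge\beta/2$.* By Jensen's inequality, $(\mathbb E\,e^{-z_c/2})^2\ge e^{-z_\bot}$. Therefore
$$D_0=\mathbb E\,e^{-z_c}-e^{-z_\bot}\ge\operatorname{Var}\big(e^{-z_c/2}\big)\ge h\ell\,\big(e^{-1/4}-e^{-1/2}\big)^2\ge\frac{\beta h}{72}.$$
The second inequality uses $\operatorname{Var}(Y)=\frac12\mathbb E(Y-Y')^2$ for an independent copy $Y'$.

*Case 2: $\ell<\beta/2$.* Assign to each register $r$ a value $\sigma_r$ that maximizes $z_{r,\sigma}$, and assign omitted registers arbitrarily. Measure the weight that disagrees with this assignment by
$$w_{c,r}:=\sum_{a:\,a_r\ne\sigma_r}z(c,a),\qquad w_r:=\sum_{\sigma\ne\sigma_r}z_{r,\sigma}=\frac1{\nu_r}\sum_{c\ni r}\nu(c)\,w_{c,r},$$
and let $\omega_r:=\min\{w_r,1\}$.

The violated checks with $z_c\ge1/2$ have measure at least $\beta/2$. Every view of such a check disagrees with the assignment in some register, so $\sum_{r\in c}w_{c,r}\ge1/2$. By concavity of $\min\{\cdot,1\}$,
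$$\sum_r\nu_r\omega_r\ge\sum_c\nu(c)\sum_{r\in c}\min\{w_{c,r},1\}\ge\frac\beta4.$$

A register has at most six values, so $z_{r,\sigma_r}\ge w_r/5$. Also, $F(z)\ge z/2$ on $[0,1]$. By (2),
$$\sum_\sigma F(z_{r,\sigma})-F(z_r)\ge F(z_{r,\sigma_r})+F(w_r)-F(z_r)=F(z_{r,\sigma_r})F(w_r)\ge\frac{\omega_r^2}{20}.$$
The Cauchy–Schwarz inequality now gives
$$D_2\ge\frac1{20}\cdot\frac13\Big(\frac\beta4\Big)^2=\frac{\beta^2}{960}\ge\frac{\beta^2h}{960}.\qquad\square$$

Now suppose that $G$ is $\gamma$-far, and fix any posterior $\xi$ and price $p>0$. Set $x:=\xi/(Hp)$. For $0\le k\le L$, define
$$X_k(t):=\frac{\sum_\theta x(\theta)P_k(t\mid\theta)}{Q_k(t)},\qquad B_k:=\sum_{t:\,X_k(t)\ge1}Q_k(t),\qquad\Phi_k:=\sum_tQ_k(t)\,F(X_k(t)).$$
Valuation $v_{k,t}$ buys exactly when $X_k(t)\ge1$, so the revenue is $(p/M)\sum_{k<L}B_k$. Since $0\le F(z)\le z$,
$$0\le\Phi_k\le|x|=\frac1{Hp}.\tag{3}$$

Let $c_0:=(\gamma/4)^2/3840$. We claim that
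$$\Phi_{k+1}-\Phi_k\ge c_0B_k\qquad\text{for }0\le k<L.\tag{4}$$

Experiments $k$ and $k+1$ differ only at position $k+1$. Fix the entries $o$ of the transcript at all other positions. Let $\pi>0$ be the probability of their skeleton $\bar o$ under $\mu$. Let $\nu$ be the conditional distribution, under $\mu$ and given $\bar o$, of the check at position $k+1$.

We first verify the hypothesis of Lemma 6 with $\beta=\gamma/4$. Given the checks at the other positions, the check at position $k+1$ is uniform among those whose edge is vertex-disjoint from the other $L-1$ edges. This excludes at most $2\Delta L\le\gamma m/2$ edges. By $(\star)$, any fixed assignment violates the check with probability at least $(\gamma m/2)/(2m)=\gamma/4$. The skeleton $\bar o$ depends only on the other checks and on independent coins. So $\nu$ is a mixture of these distributions and satisfies the same bound.

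For $\nu(c)>0$, put
$$z(c,a):=\frac1{\pi\,\nu(c)}\sum_\theta x(\theta)\Pr\{\text{the other entries are }o\text{ and position }k+1\text{ holds }(c,a)\mid\theta\}.$$
If $\nu(c)=0$, the probabilities in this sum vanish because $\mu$ has full support, and we put $z(c,a):=0$. The transcripts extending $o$ are as follows.

| Experiment | Entry at position $k+1$ | Value of $Q$ | Value of $X$ |
|---|---|---|---|
| $k$ | $c$ | $\pi\,\nu(c)$ | $z_c$ |
| $k+1$ | $\bot$ | $\pi/4$ | $z_\bot$ |
| $k+1$ | $(r,\sigma)$ | $\pi\,\nu_r/4$ | $z_{r,\sigma}$ |

Their contribution to $\Phi_{k+1}-\Phi_k$ is thus $\pi$ times the left side of Lemma 6. Their contribution to $B_k$ is $\pi\,\nu\{z_c\ge1\}$. Applying the lemma and summing over $o$ proves (4).

Summing (4) over $k$ and using (3), the revenue is at most
$$\frac pM\cdot\frac{\Phi_L-\Phi_0}{c_0}\le\frac1{c_0HM}=\frac W{c_0L}.$$
The revenue of any pair $(\phi,f)$ is an average of such revenues over its signals, so $OPT\le W/(c_0L)$. $\square$

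### Proof of Theorem 2

The auction of Theorem 1 has size at most $\bar N:=(m/L)^{CL}$, for a constant $C$. Suppose that a polynomial-time algorithm has ratio below $c_0L$ on all inputs of size at most $\bar N$ with $OPT=W$. Run it with a clock, compute the revenue of its output exactly, and accept if this exceeds $W/(c_0L)$. This distinguishes 3-colorable graphs from $\gamma$-far ones in time $\bar N^{O(1)}$. We may assume throughout that $m$ is large.

(a) For a constant ratio $\rho$, take a constant $L>\rho/c_0$. Then $\bar N$ is polynomial in $m$, and Fact 1(a) gives $\mathsf P=\mathsf{NP}$.

(b) Take $L=\lfloor m/\log^{a+1}m\rfloor$. Then $\log\bar N=\Theta(L\log\log m)$ and $\log\log\log\bar N=\Theta(\log\log m)$, so the assumed ratio is $o(L)$. The running time is $2^{O(L\log\log m)}\le2^{m/\log^am}$, contradicting Fact 1(b).

(c) Take $L=\lfloor\delta m\rfloor$, for a small constant $\delta>0$. Then $\log\bar N=O(L\log(1/\delta))$, so the assumed ratio is again $o(L)$. The running time is $2^{O(\delta\log(1/\delta)m)}$, which contradicts Fact 1(c) once $\delta$ is small enough. $\square$

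### Proof of Corollary 1

For lottery pricing, take the states as items. Lottery $\xi$ earns $R(v\cdot\xi)$ at its best price. Any $\xi^\kappa$ earns $W$ in the colorable case, and every lottery earns at most $W/(c_0L)$ in the far case.

For bundling, create $2d$ items for each state $\theta$, each worth $\mu_\theta v(\theta)/(2d)$. A bundle is then worth $v\cdot x$ for a nonnegative vector $x$, and the vectors of a partition sum to $\mu$. In the far case, a bundle earns at most $|x|\,W/(c_0L)$, so every partition earns at most $W/(c_0L)$.

In the colorable case, Carathéodory's theorem writes $\mu$ as a mixture of at most $d$ posteriors $\xi^\kappa$. Each is uniform on its support, and $\mu$ is uniform. So each component uses the same fraction of every state in its support. Round this fraction down to a multiple of $1/(2d)$ and form a bundle from the corresponding items.

Each such bundle is a multiple of some $\xi^\kappa$, so one price extracts its whole expected value. Rounding leaves at most $d$ of the $2d$ items of any state unused. The revenue is therefore at least $W/2$. The proof of Theorem 2 now applies to both problems, with $c_0$ halved for bundling. $\square$

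## B Proofs Omitted from Section 4

### Proof of Lemma 1

The valuation $v_i$ is independent of the state, the signals, and the decisions of earlier buyers. Hence $q_{i,s}\,y_{i,s}(\theta)$ is the probability that the state is $\theta$ and the item is sold to buyer $i$ on signal $s$. This gives the revenue formula. These events are disjoint, so $\sum_{i,s}q_{i,s}y_{i,s}\le\mu$. The other two relations follow from the definitions.

Given a public signal, the decisions of earlier buyers depend only on their valuations, which are independent of the state. This proves the last claim. $\square$

### Proof of Lemma 2

Replacing each $Y_j$ by its positive part, we may assume $Y_j\ge0$. Fix $p>0$ and $\epsilon\in(0,1)$, and let
$$Y'_j:=\max\{0,\ \min\{Y_j,p\}-\epsilon p/d\}.$$
If $\sum_jY_j\ge p$, then $\sum_jY'_j\ge(1-\epsilon)p$. Moreover,
$$\mathbb E\,Y'_j=\int_{\epsilon p/d}^p\Pr\{Y_j>z\}\,dz\le R(Y_j)\ln(d/\epsilon).$$
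Markov's inequality gives
$$p\Pr\Big\{\sum_jY_j\ge p\Big\}\le\frac{\ln(d/\epsilon)}{1-\epsilon}\sum_jR(Y_j).\qquad\square$$

## C Proofs Omitted from Section 5

### Proof of Lemma 3

Let $r_{\theta,i}$ be the optimal revenue from buyers $i,\dots,n$ in state $\theta$. Thus $r_{\theta,n+1}=0$ and $r_{\theta,i}\le r_{\theta,1}=r_\theta$. Backward induction gives
$$r_{\theta,i}-r_{\theta,i+1}=\max_{p\in[0,1]}(p-r_{\theta,i+1})\Pr\{v_i(\theta)\ge p\}=R(v_i(\theta)-r_{\theta,i+1})\ge R(v_i(\theta)-r_\theta).$$
Summing over $i$ proves the lemma. $\square$

### Proof of Theorem 3 and Remark 1

Fix a public scheme and a pair $(i,s)$ with $y_{i,s}\ne0$, and drop the subscripts on $y,p,q$. By Lemma 1, the buyer's posterior is $y/|y|$. So the buyer accepts exactly when $(v_i-r)\cdot y\ge p|y|-r\cdot y$. By Lemma 2,
$$q\,(p|y|-r\cdot y)\le R\big((v_i-r)\cdot y\big)\le K_d\sum_\theta y(\theta)\,R(v_i(\theta)-r_\theta).$$
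The first inequality is trivial when its left side is not positive.

Sum over $s$ using $\sum_sy_{i,s}\le\mu$, and then over $i$ using Lemma 3. This gives
$$\sum_{i,s}p_{i,s}\,q_{i,s}\,|y_{i,s}|\le\sum_{i,s}q_{i,s}\,(r\cdot y_{i,s})+K_d\,r\cdot\mu\le(1+K_d)\,r\cdot\mu,$$
where the last step uses Lemma 1.

We used public signaling only to identify the posterior with $y/|y|$. That identity also holds for privately informed buyers who condition on the item being unsold, which proves Remark 1. $\square$

## D Proofs Omitted from Section 6

### Proof of Lemma 4

The seller tosses a hidden fair coin to choose between a *decoy mode* and a *sale mode*. Given the state $\theta$ and the mode, the buyers' signals are independent:

- In decoy mode, buyer $i$ receives each offer $o$ with decoy state $\theta$ with probability $w_{i,o}/(2\mu_\theta)$.
- In sale mode, buyer $i$ receives each offer $o$ with sale state $\theta$ with probability $w_{i,o}/(2\mu_\theta)$.

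Constraints (1a) and (1b) ensure that these probabilities sum to at most one. Offer $o$ carries the price $p_o$. With the remaining probability, the buyer receives a null signal with price $1$.

Each mode contributes mass $w_{i,o}/4$ to offer $o$, one at its decoy state and one at its sale state. The posterior is therefore the even mixture of these two states, and buyer $i$ accepts with probability $a_{i,o}$.

We count only the revenue in sale mode. We may also pretend that buyers with null signals never buy, because a sale at price $1$ is the best possible outcome. By (1c), in every state the probability that some earlier buyer accepts is at most $1/2$. Given the state and the mode, this event is independent of buyer $i$'s signal and valuation. The revenue is thus at least
$$\sum_\theta\frac{\mu_\theta}2\sum_i\ \sum_{o\text{ with sale state }\theta}\frac12\cdot\frac{w_{i,o}}{2\mu_\theta}\,a_{i,o}\,p_o=\frac18\sum_{i,o}p_o\,a_{i,o}\,w_{i,o}.\qquad\square$$

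### Proof of Lemma 5

Fix any $(\phi,f)$. Starting from $w=0$, we add a contribution for each pair $(i,s)$ with positive revenue. Drop the subscripts on $x,y,p,q$, and let $\xi:=x/|x|$.

The variable $\sum_\theta\xi(\theta)(v_i(\theta)-p/2)$ is at least $p/2$ with probability $q$. Lemma 2 gives
$$\frac{pq}2\le K_d\sum_\theta\xi(\theta)\,R(v_i(\theta)-p/2).$$

Choose $\pi_\theta\ge p/2$ such that $R(v_i(\theta)-p/2)=(\pi_\theta-p/2)\,g_\theta$, where $g_\theta:=\Pr\{v_i(\theta)\ge\pi_\theta\}$. If this revenue is zero, set $g_\theta:=0$ and $\pi_\theta:=p/2$ instead. Let $\bar g:=\sum_\theta\xi(\theta)g_\theta>0$ and $\tau:=\min\{1,q/\bar g\}$. Then
$$\tau\bar g\le q\qquad\text{and}\qquad\tau\sum_\theta\xi(\theta)\,\pi_\theta\,g_\theta\ge\frac{pq}{2K_d}.\tag{5}$$
If $\tau=1$, the second inequality follows from the previous display. If $\tau<1$, its left side is at least $\tau\bar g\,p/2=pq/2$.

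For each $\theta$ with $g_\theta>0$ and each $\theta'$, consider the offer $o=(\theta,\theta',p')$, where $p'$ is the smallest support point of $(v_i(\theta)+v_i(\theta'))/2$ that is at least $\pi_\theta/2$. Valuations are nonnegative, so this point exists and $a_{i,o}\ge g_\theta$. Add to $w_{i,o}$ the amount
$$\tau\,\xi(\theta)\,y(\theta')\,\frac{g_\theta}{a_{i,o}}.$$

Altogether, the pair $(i,s)$ adds:

- at most $\xi(\theta)|y|\le x(\theta)$ to the left side of (1a) at $\theta$;
- at most $y(\theta')$ to the left side of (1b) at $\theta'$;
- exactly $\tau\bar g\,y(\theta')\le q\,y(\theta')$ to the left side of (1c) at $\theta'$;
- at least $pq|y|/(4K_d)$ to the objective, by (5) and $p'\ge\pi_\theta/2$.

Summing over all pairs and applying Lemma 1 shows that $w$ is feasible. Its value is at least the revenue of $(\phi,f)$ divided by $4K_d$. Taking the supremum over $(\phi,f)$ completes the proof. $\square$
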